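# Propagons, Diffusons, Locons: Exact Solution for a Ring-Free Tetrahedral Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve a vector model for the vibrations of a four-fold coordinated glass with tetrahedral bond angles and random dihedral angles, in the limit where all rings are long. The boundary between propagons and diffusons is sharp. Below it, sound travels undamped. Throughout the bands above it, the Fourier weight of the modes is bounded uniformly in wavevector. For these diffusons we obtain the diffusivity, polarization memory and bond phase correlation in closed form, and prove that the diffusivity is positive and finite. We also find the sound velocities and the threshold at which a stiff bond binds a locon. With two force constants fitted to amorphous Si, the boundary falls at 12 meV, the diffusivity is a fraction of 1 mm²/s, and the phase correlation jumps upward where bond-bending modes give way to bond-stretching modes.

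## I. Introduction

The vibrations of glasses were sorted into three kinds by Allen, Feldman, Fabian and Wooten (1999), cited below as AFFW. Propagons (P) carry a wavevector. Locons (L) are localized. Diffusons (D), the great majority, are extended and carry heat but have no wavevector. AFFW computed the diffusivity, Fourier weight, polarization memory and phase quotient for models of amorphous Si. They described the P/D boundary as a crossover, and explained a sudden change at 29 meV by analogy with the crystal.

For covalent networks these quantities have remained numerical (Beltukov *et al.*, 2016; Seyf and Henry, 2016; Drabold and Ugwumadu, 2026). Analytic treatments use effective media (Schirmacher, 2006; Wyart, 2010) or random matrices. The closest is that of Conyuh and Beltukov (2021), who obtained the dynamical structure factor and Ioffe-Regel frequency for a correlated Wishart ensemble. None of these contains the geometry of covalent bonds. For the weakly disordered Anderson model, proofs of extended states and of diffusion have recently been announced (OpenAI, 2026; Gao, 2026). They concern weak scattering of a scalar wave and give no closed formula for the diffusivity.

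Bond geometry is kept by the Bethe lattice, which has long been used for vibrational densities of states (Yndurain and Sen, 1976; Laughlin and Joannopoulos, 1977; Thorpe, 1982). Aizenman and Warzel (2012) showed that extended states on a tree move ballistically in the number of steps, and noted that this corresponds to diffusion in space.

Here we embed the tetrahedral Bethe lattice in space and solve it for transport, keeping the full coupling between polarization and bond direction. The two main results are a closed formula for the diffusivity, Eq. (14), and a proof that the P/D boundary is sharp (Secs. VII and VIII.A). To our knowledge neither has been obtained before for a covalent network.

## II. Effects left out

The solution is exact in a limit where short rings are absent. This requires the network to interpenetrate itself, with an atom density that tends to infinity. **We prove nothing about networks at the physical density**, where rings matter and Rayleigh scattering should round the P/D boundary.

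In our limit the propagons are a vanishing fraction of all modes, and locons need defects. We therefore do not derive the fractions of 4% and 3% found by AFFW. Bond-angle disorder and anharmonicity are omitted, and bending is represented by a Born force. The numbers quoted for silicon are evaluations of the closed formulas.

## III. The model

Atoms of unit mass sit at positions $r_x$. A bond with unit direction $n$ has the force-constant matrix $\Phi(n)$, and the dynamical matrix $K$ is given by

$$
\Phi(n)=\alpha P_\parallel+\beta P_\perp ,\qquad (Ku)_x=\sum_{y\sim x}\Phi(n_{xy})(u_x-u_y). \tag{1}
$$

Here $P_\parallel=nn^T$, $P_\perp=1-P_\parallel$ and $\alpha>\beta>0$. We also write $k_\parallel=\alpha$ and $k_\perp=\beta$, and let $\lambda$ run over $\parallel,\perp$.

The ideal network $\mathbb T$ is an infinite tree with a root atom at the origin. Each atom has four bonds of length $b$ forming a regular tetrahedron. The orientation of the root and all dihedral angles are independent and uniform. Brackets $\langle\cdot\rangle$ denote the average over them.

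The four bonds of an atom satisfy $\sum n=0$ and $\sum nn^T=4/3$. The diagonal blocks of $K$ therefore equal $\Delta=\frac43(\alpha+2\beta)$. If we arrive at an atom along $n$, the three onward directions $n'$ satisfy $n\cdot n'=1/3$ and $\sum n'=n$.

Call a matrix $a_\parallel P_\parallel+a_\perp P_\perp$ *axial*. Its sum over the onward bonds is axial about $n$, whatever the dihedral angle, with coefficients $\mathsf Ca$, where

$$
\mathsf C=\frac13\begin{pmatrix}1&8\\4&5\end{pmatrix}. \tag{2}
$$

The third moment does depend on the dihedral angle. Its average is

$$
\Big\langle\sum n'_an'_in'_j\Big\rangle=\tfrac19n_an_in_j+\tfrac49\big(n_aP_{\perp ij}+n_iP_{\perp aj}+n_jP_{\perp ai}\big). \tag{3}
$$

Now consider finite networks of $N$ atoms in a periodic cube of fixed side $L>3b$, with at most four bonds per atom. We call a sequence of them *ring-free* if, for each $k$, the $k$-step neighborhood of a randomly chosen atom converges in distribution to that of $\mathbb T$, bond vectors included. This is local convergence in the sense of Benjamini and Schramm (2001).

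Such sequences exist. Give the atoms independent uniform positions and orientations, and label each half-bond by its outer endpoint and its direction. Divide the space of labels into cells of diameter at most $\delta$, symmetrically under reversal of direction. Match the half-bonds in each cell at random with those in the reversed cell, and discard the $O(\sqrt N)$ left over.

When a fixed number of bonds is explored, each leads to a new atom with probability tending to one. The orientation of that atom is uniform given its cell, and the bond vector is correct to $O(\delta)$. Explorations from two random atoms are asymptotically independent, so site averages concentrate. Letting $\delta\to0$ slowly gives a ring-free sequence.

Site averages of polynomials in $K$ and the bond vectors converge to averages over $\mathbb T$. Since $K$ is bounded, the same holds for continuous functions of $K$. We always take $N\to\infty$ before sharpening the frequency resolution, and all results hold for every ring-free sequence.

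## IV. Vibrational frequencies

The whole solution can be written in terms of one parameter $p$, with $|p|<1/2$. Put

$$
\begin{gathered}
q=\frac34-\frac p2,\qquad A_\parallel=\frac{\alpha^2}{1-p^2},\qquad A_\perp=\frac{\beta^2}{1-q^2},\\
s^2=\frac{4(A_\parallel-A_\perp)}{q^2-p^2},\qquad Y^2=\frac{4(q^2A_\perp-p^2A_\parallel)}{q^2-p^2}.
\end{gathered}\tag{4}
$$

Allow those $p$ for which $s^2\ge0$ and $Y^2>0$. Take $Y>0$ and either sign of $s$. The *bands* $\mathcal B$ are the resulting values of

$$
E=\omega^2=\Delta-\tfrac14s\,(2+p+2p^2). \tag{5}
$$

*The spectrum of $K$ on $\mathbb T$ is the closure of $\mathcal B$. It is absolutely continuous and begins at a frequency $\omega_1>0$. The normalized density of states is*

$$
\rho(\omega)=\frac{2\omega}{\pi}\,\frac{Y}{p^2q^2s^2+Y^2}. \tag{6}
$$

To derive this, let $G=(K-z)^{-1}$ with $z=E+i\eta$ and $\eta>0$. By Eq. (2) and induction on depth, the diagonal Green function at the first atom of a branch is axial. Write it as $\Phi^{-1}T$, with $T(n)=t_\parallel P_\parallel+t_\perp P_\perp$. Gaussian elimination gives $G_{00}=g\,1$ and, for an atom $y$ reached along bonds $n_1,\dots,n_k$,

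$$
G_{0y}=g\,T(n_1)\cdots T(n_k). \tag{7}
$$

With $\Sigma_\lambda=k_\lambda t_\lambda$, the coefficients obey

$$
\frac{k_\lambda}{t_\lambda}=\Delta-z-(\mathsf C\Sigma)_\lambda,\qquad
\frac1g=\Delta-z-\frac43(\Sigma_\parallel+2\Sigma_\perp)=k_\lambda\Big(\frac1{t_\lambda}-t_\lambda\Big). \tag{8}
$$

These are the familiar Bethe-lattice equations. Their imaginary part is

$$
\operatorname{Im}\Sigma_\lambda=|t_\lambda|^2\big(\eta+(\mathsf C\operatorname{Im}\Sigma)_\lambda\big). \tag{9}
$$

Hence the positive matrix $\mathsf M=\operatorname{diag}(|t_\lambda|^2)\,\mathsf C$, which transfers intensity from shell to shell, has spectral radius below 1.

Write $1/g=X-iY$ and $h_\lambda=(1-|t_\lambda|^2)/(1+|t_\lambda|^2)$, and set $p=h_\parallel$, $q=h_\perp$. The last equality in (8) is equivalent to the existence of real $X_\lambda$ with

$$
\Sigma_\lambda=\tfrac12(1-h_\lambda)(X_\lambda+iY),\qquad X=h_\lambda X_\lambda,\qquad X_\lambda^2+Y^2=\frac{4k_\lambda^2}{1-h_\lambda^2}. \tag{10}
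$$

The remaining equation becomes

$$
p+2q=\frac32+\frac{3\eta}{2Y},\qquad \Delta-E=\frac23(X_\parallel+2X_\perp)-X. \tag{11}
$$

At $\eta=0$ with $Y>0$ we may write $X_\parallel=qs$ and $X_\perp=ps$. Then (10) and (11) reduce to (4) and (5). The restriction $|p|<1/2$ follows from $q<1$ and $\alpha>\beta$.

We must check that every such solution is the physical one. For $\eta>0$, two solutions $t,t'$ with positive imaginary parts have a difference satisfying $\delta\Sigma=\operatorname{diag}(t_\lambda t'_\lambda)\,\mathsf C\,\delta\Sigma$. Equation (9) and the Cauchy-Schwarz inequality show that this matrix has spectral radius below 1, so the two solutions agree.

At $\eta=0$ and $Y>0$, the spectral radius of $\mathsf M$ is 1. A null vector of the linearized equations would satisfy $\delta\Sigma=\operatorname{diag}(t_\lambda^2)\,\mathsf C\,\delta\Sigma$. By the Perron-Frobenius theorem this forces $t_\lambda^2=|t_\lambda|^2$, which is impossible because $\operatorname{Im}t_\lambda>0$. The solution therefore continues analytically to $\eta>0$, where it is unique.

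It remains to exclude other spectrum. By (11), one of the $|t_\lambda|^2$ is at most $1/3$, so (8) gives $|g|\le\sqrt3/(2\beta)$. The spectrum is thus absolutely continuous. Equation (9) gives $|t_\lambda|^2<3$, and (8) then bounds $1/t_\lambda$ and $1/g$ for bounded $z$. These functions are algebraic, so they are continuous up to the real axis. It follows that $\operatorname{Im}g>0$ exactly on $\mathcal B$, and $\rho=2\omega\operatorname{Im}g/\pi$ is Eq. (6). Finally, $K$ is at least $\beta$ times the Laplacian of the tree, so $\omega_1^2\ge(4-2\sqrt3)\beta$.

Almost all normal modes $\epsilon_i$ of the finite networks are extended. Indeed $|\epsilon_i(x)|^2\le\eta\operatorname{Im}\operatorname{tr}G_{xx}(\omega_i^2+i\eta)$. As $N\to\infty$, the mode average of $\sum_x|\epsilon_i(x)|^4$ is therefore at most $3\eta\sup|g|$, for every $\eta>0$.

For silicon we use $b=2.35$ Å, $\alpha=9\beta$ and $\beta=185\ \text{meV}^2$. The two force constants are chosen to match two features reported by AFFW: the change at 29 meV and the top of the extended spectrum near 73 meV. The equation $Y=0$ has the roots $p=0.107$, $-0.165$ and $-0.454$. The bands are

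$$
12.3\text{–}28.2\ \text{meV},\qquad 29.0\text{–}67.7\ \text{meV},\qquad 68.0\text{–}72.6\ \text{meV}.
$$

The value $\omega_1=12.3$ meV is not fitted. AFFW found propagons below 10 meV and diffusons above 12 meV.

## V. Localized states

Locons appear at defects. Raise the stretching constant of one bond $xy$ of $\mathbb T$ from $\alpha$ to $\alpha+\delta\alpha$. Let $p_1$ be the unique root of $Y=0$ in $(0,1/2)$. *A localized mode appears above the bands if and only if*

$$
\frac{\delta\alpha}{\alpha}>\frac{p_1}{1-p_1+\sqrt{1-p_1^2}}. \tag{12}
$$

The perturbation is $\delta\alpha\,vv^T$, where $v$ equals $n$ on $x$ and $-n$ on $y$. By (7), a bound state requires $1+2\,\delta\alpha\,g(1-t_\parallel)=0$. Above the bands, $2g(1-t_\parallel)=v^TGv$ is negative and increases to zero. The threshold is therefore set by its value at the top edge.

Above the bands $g$ and $t_\lambda$ are negative, so (8) gives $|t_\lambda|<1$. At the edge we thus have $p=p_1$ and $X_\parallel=-2\alpha/\sqrt{1-p_1^2}$. Equation (10) then gives (12).

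The mode is $Gv$. Off the spectrum $G$ is square-summable, so $\mathsf M$ has spectral radius $\Lambda<1$. The weight of the mode beyond distance $r$ is $O(\Lambda^{r/b})$. Its frequency is isolated, so its diffusivity is zero.

For silicon the threshold is only 5.7%. A vanishing fraction of such bonds changes none of the other results.

## VI. Heat conductivity and diffusivity

Let $J_{xy}=K_{xy}(r_y-r_x)$, and let $J_{ij}$ be its matrix elements between modes. The diffusivity of Allen and Feldman (1993) is $D_i=(\pi/3)\sum_j|J_{ij}/2\omega_i|^2\delta(\omega_i-\omega_j)$. Its average $D(\omega)$ over modes of frequency $\omega$ is defined by

$$
3\rho D=\lim_{\eta\to0}\lim_{N\to\infty}\frac{\pi}{3N}\sum_{ij}|J_{ij}|^2\,\delta_\eta(\omega^2-\omega_i^2)\,\delta_\eta(\omega^2-\omega_j^2), \tag{13}
$$

where $\delta_\eta$ is a Lorentzian of half-width $\eta$. The heat conductivity is the atom density times the integral of $3\rho D$ against the oscillator specific heat.

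*At every frequency in the bands the limit exists, is positive and finite, and is given by*

$$
\boxed{\;D(\omega)=\frac{b^2Y}{18\,\omega}\,F,\qquad
F=\frac{(1-p^2)(p+H)+f\,(4-2p^2-pf+2pH)}{1+pH}\;} \tag{14}
$$

*where $f=(1-q^2)/q$, $H=1/(2q)-1/4+R$, and*

$$
R=\frac{(p+q)^2}{(1+pq)(p+q)-\frac{\alpha}{\beta}\,p(1-q^2)-\frac{\beta}{\alpha}\,q(1-p^2)}. \tag{15}
$$

We first turn (13) into a sum over paths. Use $\operatorname{Im}G=\eta G^\dagger G$ and $(GJG)_{0y}=-r_yG_{0y}$. With $\|\cdot\|$ the Frobenius norm, the inner limit is

$$
\frac{\eta^2}{3\pi}\Big\langle\sum_y|r_y|^2\,\|G_{0y}\|^2\Big\rangle. \tag{16}
$$

Consider the paths that begin with a given bond $n$. For each, let $\mathcal T$ be the product of its matrices $T$ and let $r$ be its end-to-end vector. Define $W(n)$, $U(n)$ and $Z(n)$ as the averaged sums of $\mathcal T\mathcal T^\dagger$, $r\,\mathcal T\mathcal T^\dagger$ and $|r|^2\mathcal T\mathcal T^\dagger$. They converge for $\eta>0$ because $\mathsf M$ has spectral radius below 1. Let a prime denote the averaged sum over onward bonds. Removing the first step gives

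$$
\begin{aligned}
W&=T(1+W')T^\dagger,\\
U&=b\,n\,W+TU'T^\dagger,\\
Z&=2b\,n\cdot U-b^2W+TZ'T^\dagger .
\end{aligned}\tag{17}
$$

The average in (16) is $4|g|^2\operatorname{tr}Z$.

The matrices $W$ and $Z$ are axial. Comparing the first line of (17) with (9) and (10) gives

$$
W_\lambda=\frac{(1-h_\lambda)Y}{2\eta},\qquad 1+W'_\lambda=\frac{(1+h_\lambda)Y}{2\eta}. \tag{18}
$$

The matrix $\mathsf C$ is symmetric with respect to the multiplicities $(1,2)$, so $\operatorname{tr}[(1+W')TZ'T^\dagger]=\operatorname{tr}[WZ']=\operatorname{tr}[W'Z]$. Multiplying the last line of (17) by $1+W'$ and taking the trace therefore gives

$$
\operatorname{tr}Z=\operatorname{tr}\big[(1+W')(2b\,n\cdot U-b^2W)\big]. \tag{19}
$$

Only $U$ remains. Hermiticity and symmetry under rotations and reflections about $n$ leave the form

$$
U^a_{ij}=\frac{bY}{2\eta}\Big[n_a\big(u_\parallel P_\parallel+u_\perp P_\perp\big)_{ij}+u_\times n_iP_{\perp aj}+\bar u_\times n_jP_{\perp ai}\Big],
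$$

with $u_\parallel$ and $u_\perp$ real. The coefficient $u_\times$ describes interference between stretching and transverse motion. Put $w=\frac49(u_\parallel-u_\perp-2\operatorname{Re}u_\times)$. By $\sum n'=n$ and Eq. (3), the coefficients of $U'$ are $u_\parallel-2w$, $u_\perp+w$ and $u_\times+w$. With $\tau=t_\parallel\bar t_\perp$, the second line of (17) reads

$$
\begin{aligned}
u_\parallel&=1-p+|t_\parallel|^2(u_\parallel-2w),\\
u_\perp&=1-q+|t_\perp|^2(u_\perp+w),\\
u_\times&=\tau(u_\times+w).
\end{aligned}
$$

Define $R=\operatorname{Re}[(1+\tau)/(1-\tau)]$. The last two equations and the definition of $w$ give

$$
u_\perp=\frac f2+\frac{1-q}{2q}\,w,\qquad u_\parallel=\frac f2+(1+H)\,w .
$$

The first equation then gives

$$
2w\,(1+pH)=1-p^2-pf. \tag{20}
$$

By (18) and (19), the quantity (16) equals $b^2|g|^2Y^2F/3\pi$, where

$$
F=(1+p)(2u_\parallel-1+p)+2(1+q)(2u_\perp-1+q).
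$$

Substituting (20) gives the $F$ of (14). Dividing by $3\rho=6\omega|g|^2Y/\pi$ gives the prefactor. At $\eta=0$, Eq. (10) gives

$$
\operatorname{Re}\tau=\frac{(1-p)(1-q)(pA_\parallel+qA_\perp)}{\alpha\beta\,(p+q)},\qquad |\tau|^2=\frac{1+p-2p^2}{7+5p-2p^2}<\frac16 .
$$

Then $R=(1-|\tau|^2)/|1-\tau|^2$ becomes (15).

To justify the limit $\eta\to0$ we need $1+pH>0$. For $p\ge0$ this is clear, since $H>0$. For $p<0$, the quantity $|\tau|^2$ decreases with $|p|$. It is $1/7$ at $p=0$ and less than $1/15$ at $|p|=0.39$. Since $R\le(1+|\tau|)/(1-|\tau|)$,

$$
|p|R\le\max(0.39\times2.22,\ 0.5\times1.70)<7/8 .
$$

Also $|p|\,(1/(2q)-1/4)\le1/8$. Hence $|p|H<1$.

Finally, $R\ge(1-|\tau|)/(1+|\tau|)>0.4$, so $p+H>0$. Since $pf\le3/4$ and $pH>-1$, the second term in the numerator of $F$ is also positive. Thus $F>0$, and the derivation is complete.

Equation (16) also gives a steady-state version of the spreading experiment proposed by AFFW. A point force proportional to $e^{-i\omega t+\gamma t}$ corresponds to $z=(\omega+i\gamma)^2$, and the energy it has injected has mean age $\bar t=1/(2\gamma)$. Since $\sum_y\|G_{0y}\|^2=3\operatorname{Im}g/\eta$, the averaged intensity has mean square radius $6D\bar t\,(1+o(1))$ as $\gamma\to0$.

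**Table I.** Values for silicon. The phase correlation $\bar c$ is defined in Sec. VIII.C.

| $p$ | sign of $s$ | $\omega$ (meV) | $D$ (mm²/s) | $\bar c$ |
|---|---|---|---|---|
| 0.107 | + | 12.3 | 0 | 0.81 |
| 0.05 | + | 19.4 | 0.47 | 0.52 |
| 0 | + | 22.9 | 0.41 | 0.33 |
| −0.10 | + | 26.9 | 0.22 | 0.06 |
| −0.165 | + | 28.2 | 0 | −0.04 |
| −0.454 | + | 29.0 | 0 | 0.15 |
| −0.48 | + | 33.8 | 0.44 | 0.19 |
| −0.49 | + | 46.7 | 0.87 | 0.07 |
| −0.49 | − | 57.0 | 0.71 | −0.07 |
| 0 | − | 70.0 | 0.13 | −0.33 |
| 0.107 | − | 72.6 | 0 | −0.81 |

No transport data entered the fit. AFFW found $D$ of order 1 mm²/s, with stretching modes more diffusive than bending modes by a factor of two or more. Table I has the same order of magnitude and a ratio close to two. The detailed shape differs: our maximum is near 47 meV rather than 33 meV, and $D$ vanishes at the edges of two narrow gaps.

## VII. Propagons

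Take the normalized plane wave $N^{-1/2}e^{iQ\cdot r_x}\,e$ with unit polarization $e$. Its squared overlaps with the modes define a probability distribution over $E=\omega^2$. As $N\to\infty$ this converges to a distribution $\mu_Q$, the line shape of the plane wave.

*Outside the closure of the bands, $\mu_Q$ consists of isolated lines of zero width. As $Q\to0$, all but a vanishing part of its weight lies on lines at $\omega=(v+o(1))|Q|$. For transverse and longitudinal $e$, respectively,*

$$
v_T^2=b^2\Big[\tfrac2{15}(\alpha+4\beta)-\nu\Big],\qquad v_L^2=b^2\Big[\tfrac2{15}(3\alpha+2\beta)-\tfrac43\nu\Big], \tag{21}
$$

*where, with $\theta_\lambda=t_\lambda/(1-t_\lambda)$ and all quantities taken at $z=0$,*

$$
\nu=\frac{16}{45}\,\frac{(\alpha-\beta)^2g}{1+\frac43\theta_\parallel+\frac89\theta_\perp}. \tag{22}
$$

We work with square-integrable vector functions $\varphi$ of the rooted network. Let $\varphi(y)$ denote $\varphi$ evaluated with $y$ as the root. The operator $K_Q\varphi=\sum_yK_{0y}e^{iQ\cdot r_y}\varphi(y)$ is bounded and nonnegative, and $\mu_Q$ is its spectral measure in the constant vector $e$. With $\varphi_z=(K_Q-z)^{-1}e$,

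$$
S(z)\equiv\int\frac{d\mu_Q(E')}{E'-z}=\langle e\cdot\varphi_z\rangle,\qquad \operatorname{Im}S=\eta\,\langle|\varphi_z|^2\rangle . \tag{23}
$$

For large $|z|$ the sum $\varphi_z=\sum_yG_{0y}e^{iQ\cdot r_y}e$ converges absolutely. Let $g\,\xi(n)$ be the mean contribution of the branch that starts along $n$. Equation (7) gives

$$
\xi(n)=e^{ibQ\cdot n}\,T(n)\big[e+\mathcal C\xi(n)\big],\qquad S=g\Big(1+4\int e\cdot\xi(n)\,\frac{dn}{4\pi}\Big), \tag{24}
$$

where $\mathcal C\xi(n)=\langle\sum\xi(n')\rangle$.

On spherical harmonics of degree $l$, the operator $\mathcal C$ is multiplication by the Legendre value $3P_l(1/3)$. This tends to zero, so $\mathcal C$ is compact. Off the spectrum $T$ is analytic in $z$, because $g\ne0$ there. By the analytic Fredholm theorem, $\xi$ and $S$ are meromorphic off the spectrum. This proves that the lines are sharp.

For the velocities, expand $K_Q=K_0+K_1+K_2+\cdots$ in powers of $Q$. Then

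$$
K_1e=-ib(\alpha-\beta)\,\Xi,\qquad \Xi=\sum(n^T\Gamma n)\,n,
$$

where the sum is over the four bonds of the root and $\Gamma$ is the traceless symmetric part of $Qe^T$. The force $\Xi$ causes a non-affine relaxation $\chi$, which solves $K_0\chi=\Xi$.

To construct $\chi$, let $\zeta(n)$ play the role of $\xi$ for the source $\Xi$ at $z=0$. It must satisfy $\zeta=T(\langle\Xi_y\rangle_n+\mathcal C\zeta)$, where $y$ is the atom reached along $n$. Equation (3) gives

$$
\langle\Xi_y\rangle_n=-\tfrac43(n^T\Gamma n)\,n+\tfrac89P_\perp\Gamma n .
$$

Try $\zeta=B\,T(1-T)^{-1}\langle\Xi_y\rangle_n$, which is odd in $n$. Its sum over four bonds is $-B(\frac43\theta_\parallel+\frac89\theta_\perp)\Xi$. The equation holds if $\Xi+\sum\zeta=B\,\Xi$, that is, if $B^{-1}=1+\frac43\theta_\parallel+\frac89\theta_\perp$.

Now sum $G_{0y}\Xi_y$ out to distance $k$, and replace each remaining branch by its mean $\zeta$. These approximations form a martingale in $k$. It converges in mean square, because $\mathsf M$ has spectral radius below 1 at $z=0$. The limit satisfies the elimination equations, so it solves $K_0\chi=\Xi$. Its mean given the orientation of the root is $gB\,\Xi$. Therefore

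$$
\langle\Xi\cdot\chi\rangle=gB\langle|\Xi|^2\rangle=\tfrac{32}{45}\,gB\operatorname{tr}\Gamma^2,\qquad \operatorname{tr}\Gamma^2=\tfrac12Q^2+\tfrac16(Q\cdot e)^2 .
$$

The affine term is

$$
\langle e\cdot K_2e\rangle=2b^2\Big[\tfrac13\beta Q^2+\tfrac1{15}(\alpha-\beta)\big(Q^2+2(Q\cdot e)^2\big)\Big].
$$

Subtracting $b^2(\alpha-\beta)^2\langle\Xi\cdot\chi\rangle$ gives a quadratic form $Q^2\,e\cdot\mathsf Ve$. The eigenvalues of $\mathsf V$ are those in (21).

The standard homogenization argument shows that $\mathsf V$ fixes the line positions. For $a>0$ put $\psi=Q^2(K_Q+aQ^2)^{-1}e$. This vector is bounded and $K_0\psi\to0$, so any weak limit $\psi_0$ is unchanged by moving the root. Distant neighborhoods are asymptotically independent, since $|P_l(1/3)|<1$ for $l\ge1$. Hence $\psi_0$ is constant.

Pair the equation for $\psi$ with $e'-K_0^{-1}K_1e'$, for constant $e'$, and divide by $Q^2$. In the limit, $(\mathsf V+a)\psi_0=e$. Thus $Q^2S(-aQ^2)\to1/(v^2+a)$ for all $a>0$, which proves the claim.

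For silicon, $1/g=5.08\beta$, $t_\parallel=0.757$ and $t_\perp=0.190$ at $z=0$. At $Q=2\pi/(44\ \text{Å})$ the sound velocities give frequencies of 4.3 and 7.6 meV. AFFW found 3.5 and 7.2 meV.

## VIII. Character of diffusons

### A. Wavevector

*For every closed interval $I\subset\mathcal B$, the distribution $\mu_Q$ has a density on $I$ that is bounded uniformly in $Q$ and $e$.*

Since $\rho$ is bounded below on $I$, the mean Fourier weight of the modes in any window exceeds a flat background by at most a constant factor, whatever the wavevector. Together with Sec. VII, this shows that the P/D boundary lies exactly at $\omega_1$.

The proof uses the variance argument of Kesten and Stigum (1966) for branching processes. In the bands the intensity does not decay from shell to shell, so fluctuations caused by the dihedral angles accumulate without limit.

Reveal the orientations of the atoms shell by shell. Revealing an atom $y$, reached along $n$, changes the conditional mean of $\varphi_z$ by

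$$
G_{0y}\,e^{iQ\cdot r_y}\Big[\sum\xi(n')-\mathcal C\xi(n)\Big].
$$

This holds for large $|z|$. By analytic continuation it holds for all $\eta>0$, apart from isolated poles of $\xi$. These changes are mutually orthogonal.

The sum of $G_{0y}^\dagger G_{0y}$ over paths whose last bond is $n$ obeys the first recursion in (17), read backwards. Its average is $4|g|^2W(n)\,dn/4\pi$. Equations (18) and (23) therefore give

$$
\operatorname{Im}S\ \ge\ 2|g|^2Y\,\min_\lambda(1-h_\lambda)\;\mathcal V(\xi),\qquad
\mathcal V(\xi)=\int\frac{dn}{4\pi}\operatorname{Var}\sum\xi(n'). \tag{25}
$$

The variance is over one dihedral angle, and the factors of $\eta$ have cancelled. For $E\in I$ and small $\eta$, Eqs. (24) and (25) imply

$$
\mathcal V(\xi)\le\text{const}\,(1+\|\xi\|),
$$

with a constant independent of $Q$ and $e$. Here $\|\xi\|$ is the $L^2$ norm on the sphere.

Suppose that $\|\xi\|\to\infty$ along a sequence with $\eta\to0$ and $E\in I$. Pass to a subsequence on which $E$ converges and $\xi/\|\xi\|$ has a weak limit $\xi_*$. By compactness, $\mathcal C\xi/\|\xi\|$ converges strongly.

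If $|Q|\to\infty$, the oscillating factor in (24) forces $\xi_*=0$. Equation (24) then gives $\xi/\|\xi\|\to0$ in norm, which is absurd. So we may assume that $Q$ converges. The convergence to $\xi_*$ is then strong, and

$$
\xi_*=e^{ibQ\cdot n}\,T\,\mathcal C\xi_*,\qquad \mathcal V(\xi_*)=0,\qquad \|\xi_*\|=1. \tag{26}
$$

The form $\mathcal V$ is rotation invariant, so it is diagonal in the degree $l$. It is positive in degree $l$ if $P_l^m(1/3)\ne0$ for some nonzero multiple $m$ of 3. For $l\ge6$, one of $l$, $l-1$, $l-2$ is such a multiple. Apart from powers of $\sin\vartheta$, the corresponding Legendre functions are proportional to $1$, $\cos\vartheta$ and $(2l-1)\cos^2\vartheta-1$. None vanishes at $\cos\vartheta=1/3$.

Hence $\xi_*$ is a polynomial in $n$, and so is $T\mathcal C\xi_*$. Equation (26) makes $e^{ibQ\cdot n}$ a ratio of polynomials on the sphere. This requires $Q=0$.

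For $Q=0$, let $\Omega$ be the sum of $\xi_*$ over the four bonds of an atom. Since $\mathcal V(\xi_*)=0$, it is unchanged by rotation about any one bond, so it is constant. Equation (26) reads $\xi_*(n)=T[\Omega-\xi_*(-n)]$, which gives $\xi_*=T(1+T)^{-1}\Omega$. Summing over the four bonds,

$$
\Omega=\frac43\Big[\frac{t_\parallel}{1+t_\parallel}+\frac{2t_\perp}{1+t_\perp}\Big]\Omega .
$$

The bracket has a positive imaginary part. Thus $\Omega=0$ and $\xi_*=0$, contradicting (26). So $\xi$ and $S$ stay bounded as $\eta\to0$, which proves the statement.

### B. Polarization

Averaged over modes of frequency $\omega$, the matrix $\epsilon(0)\epsilon(y)^T$ is proportional to $\operatorname{Im}G_{0y}$. Because $G_{00}=g\,1$, diffusons have no preferred polarization at an atom.

Put $\mathsf t=\operatorname{diag}(t_\parallel,t_\perp)$. By (2) and (7), the mean of $\epsilon(0)\cdot\epsilon(y)$ over atoms $k$ bonds apart, relative to the mean of $|\epsilon|^2$, is

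$$
\frac{\operatorname{Im}\big[g\,(1,2)\,\mathsf t\,(\mathsf C\mathsf t)^{k-1}(1,1)^T\big]}{3^k\operatorname{Im}g}. \tag{27}
$$

The powers of $\mathsf M$ are bounded in the bands, and a shell holds $4\cdot3^{k-1}$ atoms. By the Cauchy-Schwarz inequality, the polarization memory (27) is $O(3^{-k/2})$.

### C. Phase quotient

The phase quotient of Bell and Hibbins-Butler (1975) is the sum of $\epsilon(x)\cdot\epsilon(y)$ over bonds, divided by the sum of the absolute values. We compute the same numerator, normalized instead by $|\epsilon|^2$. This is the case $k=1$ of (27), namely $\bar c=(c_\parallel+2c_\perp)/3$ with $c_\lambda=\operatorname{Im}(gt_\lambda)/\operatorname{Im}g$. Equation (10) gives

$$
c_\parallel=\frac{(1-p^2)\,qs}{2\alpha},\qquad c_\perp=\frac{(1-q^2)\,ps}{2\beta}. \tag{28}
$$

This accounts for the rise at 29 meV. Across the lowest band $c_\parallel$ stays near 0.99, so the bonds hardly stretch. Meanwhile $c_\perp$ falls from $0.72$ to $-0.55$, and $\bar c$ falls from $0.81$ to $-0.04$.

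At the bottom of the next band the bonds have begun to stretch, with $c_\parallel=0.89$. Most of the transverse antiphase has gone, with $c_\perp=-0.21$. So $\bar c$ jumps up to $0.15$ although the frequency has increased. The position of this jump was fitted, but its sign and size were not.

## IX. Summary

In a ring-free tetrahedral network the classification of AFFW can be derived. Plane waves are undamped below $\omega_1$ and have bounded spectral weight throughout the bands. The band modes are extended and diffuse with the constant (14), and stiff bonds bind locons above the top edge. Random dihedral angles are enough to produce diffusons, with all masses, springs, bond lengths and bond angles equal. The corrections due to rings at the physical density remain to be found.
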